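\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rema}[prop]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\hG}{\widehat G}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\avg}{\frac1n\sum_{i=1}^n}
\DeclareMathOperator{\SURE}{SURE}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}

\title{Stationary points of Stein's unbiased risk estimate\\ and optimal denoising under misspecification}
\author{Claude}
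\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a nonparametric prior be trained for denoising in a way that is robust to misspecification, statistically optimal and computationally tractable? The natural candidate minimizes Stein's unbiased risk estimate (SURE), a form of score matching. But this objective is non-convex, and its known fast rates concern global minimizers in well-specified models. We answer the question for bounded means in a fixed dimension $d$. Divide the observations into a constant number of strata by noise level, and train one prior in each. We prove that, whatever the dependence between means and variances, \emph{every stationary point} of SURE has mean squared error within $O\{n^{-1}(\log n/\log\log n)^{d+1}\}$ of that of the best choice of priors. For $d=1$ this is the minimax rate of the well-specified problem. With high probability, every stationary point is also a global minimizer up to any inverse polynomial error, and gradient descent finds an approximate stationary point in polynomial time. No strata are needed when the model is well specified. In general they cannot be dropped: with a single prior, SURE can have bad local minima, and no estimator of that prior has excess risk of smaller order than $n^{-1/2}$.
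\end{abstract}

\section{Introduction}

An empirical Bayes denoiser learns a prior from noisy observations and reports the resulting posterior means. \citet{ghosh} argue that the prior should be learned by minimizing Stein's unbiased risk estimate \citep[SURE]{stein}. SURE estimates the mean squared error of the denoiser even when the working prior is wrong, as happens when the means depend on the noise levels \citep{chen}. The likelihood, which defines the nonparametric maximum likelihood estimator (NPMLE), then aims at a different target.

Two gaps separate this argument from a theorem. The first is statistical. For their nonparametric method, SURE-PM, \citet{ghosh} prove a nearly parametric rate in the well-specified homoscedastic model. Under misspecification they give a uniform convergence guarantee, and obtain fast rates only for conditionally Gaussian working priors. The second gap is computational. Their guarantees concern global minimizers, yet they show that SURE is non-convex even in the weights of the prior, and they leave the behavior of gradient-based training open. This paper closes both gaps for bounded means.

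To see why non-convexity may be harmless, take the simplest model, $\mu\sim H$ and $Z\mid\mu\sim\mathrm N(\mu,\sigma^2I_d)$. Let $f_G$, $t_G$ and $R(G)$ be the marginal density, the posterior mean and the risk associated with a working prior $G$. Moving $G$ toward $H$ changes $t_G$ at the rate $(f_H/f_G)(t_H-t_G)$, by Bayes' rule. Since $R(G)=R(H)+\int|t_G-t_H|^2f_H$,
\begin{equation}\label{eq:identity}
\frac{d}{ds}\,R\big(G+s(H-G)\big)\Big|_{s=0}=-2\int\frac{f_H}{f_G}\,|t_G-t_H|^2f_H .
\end{equation}
So $H$ is the only stationary point of the population risk. This identity does not account for sampling noise, and its conclusion can fail under misspecification. Our contributions are as follows.
\begin{itemize}[leftmargin=*]
\item We prove a sharp oracle inequality for every approximate stationary point of the empirical SURE (Theorem~\ref{theo:main}). It holds for arbitrary means whenever the noise levels lie in an interval of small \emph{constant} length, and for any bounded range of noise levels in the well-specified model.
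\item It follows that SURE-PM, run in a constant number of strata, has excess risk $O\{n^{-1}(\log n/\log\log n)^{d+1}\}$ under arbitrary dependence between means and variances (Corollary~\ref{coro:strata}). For $d=1$, misspecification and non-convexity thus cost only a constant factor.
\item We show that the distance of SURE from its global minimum is bounded by a computable first-order quantity, much as for a convex objective. Gradient descent and particle insertion then minimize SURE globally in polynomial time (Theorem~\ref{theo:algo}).
\item We show that without strata both the benign landscape and the fast rate can fail (Theorem~\ref{theo:lower}).
\end{itemize}

\subsection{Related Work}

\paragraph{Connection to empirical Bayes literature.}
The regret theory of the NPMLE begins with \citet{jiangzhang}. For compactly supported priors in one dimension, the minimax regret is of order $n^{-1}(\log n/\log\log n)^2$. The lower bound is due to \citet{polyanskiywu} and the upper bound to \citet{chenwu}; see also \citet{hundrieser} on the Hellinger optimality of the NPMLE. Heteroscedastic extensions assume that the prior does not depend on the variances \citep{soloff}, or that it follows a location-scale model \citep{chen}. Without such assumptions, SURE has been used to tune linear rules \citep{xie} and to select and average shrinkage maps \citep{barnhard}. Nonparametric uses by \citet{zhao} and \citet{barbehenn} come with rates of order $n^{-1/2}$, up to logarithms. Stratifying by variance is the idea behind the group-linear estimator of \citet{weinstein}, whose bins shrink with $n$. We are not aware of an earlier fast rate against the best nonparametric prior under heteroscedastic misspecification. Our proofs borrow two tools from \citet{chenwu}: truncated Hermite expansions and a weighted Bernstein inequality.

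\paragraph{Connection to score matching literature.}
For equal variances, SURE is the objective of \citet{hyvarinen} up to constants. \citet{shah} analyze gradient descent on the denoising version of this objective for two components, and for separated components with a warm start. \citet{zhang} treat an over-parameterized model with a single Gaussian target, and \citet{tyurin} obtains global convergence after reversing the Fisher divergence. We allow an arbitrary compactly supported mixing distribution and work with the empirical objective. On the other hand, our dimension is fixed, and our algorithms update weights on a grid, not the locations of a few components. The sign in~\eqref{eq:identity} is an instance of the known order-sensitivity of proper scoring rules \citep{nau,fissler}. Transferring a landscape from population to sample through the concentration of derivatives follows the strategy of \citet{mei}, who consider parametric models.

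\section{The general setting}\label{sec:setting}

Fix $d\ge1$, $\sbar\ge1$ and a compact set $B\subset\{u\in\RR^d:|u|\le M\}$, such as a ball or a cube. Let $\cP$ be the set of probability measures on $B$, which is compact in the weak topology. The pairs $(\mu_i,Z_i)$ are independent, with
\begin{equation}\label{eq:model}
\mu_i\sim G_i\in\cP,\qquad Z_i\mid\mu_i\sim\mathrm N(\mu_i,\sigma_i^2I_d),\qquad i=1,\dots,n.
\end{equation}
We observe the $Z_i$ and know $\sigma_i\in[1,\sbar]$. The $G_i$ are unknown and arbitrary. They may depend on $\sigma_i$ and on any side-information. Point masses give the compound decision problem with fixed means.

Let $\varphi_\sigma$ be the density of $\mathrm N(0,\sigma^2I_d)$. For a finite signed measure $\nu$ on $B$, let $f_{\nu,\sigma}=\nu*\varphi_\sigma$. A working prior $G\in\cP$ has posterior mean $t_{G,\sigma}(z)=z+\sigma^2\nabla\log f_{G,\sigma}(z)$ and posterior covariance $V_{G,\sigma}=\sigma^2\nabla t_{G,\sigma}$. Its loss and its risk estimate are
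\begin{align*}
L(G)&=\avg|t_{G,\sigma_i}(Z_i)-\mu_i|^2,\\
\SURE(G)&=\avg\big\{|t_{G,\sigma_i}(Z_i)-Z_i|^2+2\tr V_{G,\sigma_i}(Z_i)-d\sigma_i^2\big\}.
\end{align*}
By Stein's lemma both have expectation $R(G)$, the risk of $G$. We fix a minimizer $G_\circ$ of $R$ over $\cP$ and write $R_\circ=R(G_\circ)$. For a data-dependent $\hG$, the quantity $L(\hG)$ is the error on the training observations and $R(\hG)$ is the risk on a fresh copy of the data.

Constants $C,c>0$ depend only on $(d,B,\sbar)$ and on any subscripts, and may change from line to line. We put $\ell_n=\log n/\log\log n$ for $n\ge16$ and $\ell_n=\ell_{16}$ otherwise, so that $\ell_n$ is nondecreasing.

\subsection{Stationary points}

Write $\D^mF(G)[\nu_1,\dots,\nu_m]$ for the $m$th derivative of a functional $F$ at $G$ along signed measures $\nu_1,\dots,\nu_m$. Bayes' rule shows that $g_G(u):=\D\SURE(G)[\delta_u-G]$ is given by
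\begin{equation}\label{eq:gradient}
g_G(u)=\frac2n\sum_{i=1}^n\frac{\varphi_{\sigma_i}(Z_i-u)}{f_{G,\sigma_i}(Z_i)}\Big\{(u-Z_i)\cdot\big(u-t_{G,\sigma_i}(Z_i)\big)-\tr V_{G,\sigma_i}(Z_i)\Big\}.
\end{equation}
This is the analogue of the gradient function of \citet{lindsay} for the NPMLE. Define
\[
\gap(G):=-\min_{u\in B}g_G(u)=\max_{H\in\cP}\D\SURE(G)[G-H]\ \ge0 .
\]
We call $G$ \emph{stationary} if $\gap(G)=0$. Every local minimizer of SURE over $\cP$, in the weak topology or in total variation, is stationary. The gap depends only on the data, and for $d=1$ it can be read off a plot of $g_G$.

\section{Statistical guarantees for all stationary points}

\subsection{One stratum}

We consider two conditions, the second of which involves a constant $\delta>0$.
\begin{itemize}
\item[(W)] \emph{Well-specified model:} $G_1=\dots=G_n$, and the $\sigma_i\in[1,\sbar]$ are arbitrary.
\item[(N)] \emph{Narrow range of noise levels:} $\max_i\sigma_i-\min_i\sigma_i\le\delta$, and the $G_i\in\cP$ are arbitrary.
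\end{itemize}

\begin{theo}\label{theo:main}
There is $\delta=\delta(d,B,\sbar)>0$ such that the following hold under either (W) or (N).
\begin{enumerate}[label=(\alph*)]
\item Every estimator $\hG$ with values in $\cP$ satisfies
\[
\max\big\{\E L(\hG),\ \E R(\hG)\big\}\le R_\circ+C\,\frac{\ell_n^{d+1}}{n}+C\,\E\gap(\hG).
\]
\item For every $A\ge1$, with probability at least $1-C_An^{-A}$,
\[
\SURE(G)-\min_{H\in\cP}\SURE(H)\le C_A\big\{\gap(G)+n^{-A}\big\}\qquad\text{for all }G\in\cP .
\]
\end{enumerate}
\end{theo}

The coefficient of $R_\circ$ in (a) is one, and $\delta$ does not shrink with $n$. Condition (N) therefore leaves room for a fixed amount of misspecification. For example, if half the units have mean $u$ and noise level $1$ and the others have mean $u'\ne u$ and noise level $1+\delta$, then $R_\circ$ is a positive constant although the true priors have zero risk.

Under (W) with $\sigma_i=1$, the excess risk $R(G)-R_\circ$ is the Fisher divergence from $f_{G_1,1}$ to $f_{G,1}$. Theorem~\ref{theo:main} then says that score matching over Gaussian location mixtures has no bad stationary points. In this case \citet{ghosh} obtain the rate $n^{-1}\log^{d+3}n$, with high probability, for global minimizers. For $B=[-M,M]$, Theorem~1 of \citet{polyanskiywu} shows that every estimator of $(\mu_1,\dots,\mu_n)$ has excess risk at least $c\,\ell_n^2/n$ for some common prior in $\cP$. So the remainder in (a) is optimal when $d=1$.

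\subsection{Arbitrary heteroscedasticity}

Cut $[1,\sbar]$ into $J=\max\{1,\lceil(\sbar-1)/\delta\rceil\}$ intervals of equal length and group the units accordingly. Let $n_j$, $R_j$ and $\gap_j$ be the size, risk and gap of stratum $j$, omitting empty strata. Fit a prior $\hG_j\in\cP$ in each stratum, and put $\hat\mu_i=t_{\hG_j,\sigma_i}(Z_i)$ for unit $i$ in stratum $j$.

\begin{coro}\label{coro:strata}
Assume only~\eqref{eq:model}. If $\gap_j(\hG_j)\le1/n$ for all $j$, then
\[
\E\Big[\avg|\hat\mu_i-\mu_i|^2\Big]\ \le\ \sum_j\frac{n_j}{n}\min_{G\in\cP}R_j(G)+C\,\frac{\ell_n^{d+1}}{n}\ \le\ R_\circ+C\,\frac{\ell_n^{d+1}}{n}.
\]
\end{coro}
\begin{proof}
Each stratum satisfies (N). Apply Theorem~\ref{theo:main}(a) to stratum $j$, multiply by $n_j/n$ and sum, using $\ell_{n_j}\le\ell_n$ and that $J$ is a constant.
\end{proof}

The same proof applies to any finer partition, for instance one that also uses covariates, with a remainder proportional to the number of strata. We obtain $\delta$ by a compactness argument, so it is not explicit. Taking $\lceil\log\log n\rceil$ equal intervals gives an explicit procedure at the price of a factor $\log\log n$.

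\subsection{Why a single prior is not enough}

\begin{theo}\label{theo:lower}
There exist $B=[0,\Delta]$, $\sbar>1$, $c>0$ and an integer $q$ with the following properties. Let $n$ be a large multiple of $q+1$. Give $n/(q+1)$ units noise level $\sbar$, and the others noise level $1$.
\begin{enumerate}[label=(\alph*)]
\item There are fixed means in $B$ such that, with probability tending to one, SURE has a local minimizer $G$ over $\cP$, in the weak topology, with $R(G)\ge R_\circ+c$.
\item For every estimator $\hG$ with values in $\cP$, there are $G_1,\dots,G_n\in\cP$ such that $\E R(\hG)\ge R_\circ+c/\sqrt n$.
\end{enumerate}
\end{theo}

Part (b) covers the global minimizer of SURE, the NPMLE over $\cP$ and every other method that outputs one prior in $\cP$. Its mechanism, two nearly tied minima in a non-convex class, is familiar from \citet{lee}. The proof is in Supplement~\ref{app:lower}.

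\begin{rema}[Scope]
Our constants depend on $d$, $B$ and $\sbar$, and we have not tried to control this dependence. We do not treat unbounded means or neural network priors, and we prove no lower bound for $d>1$. A critical point of a parameterization with a fixed number of particles need not have zero gap. For such a fit, including one produced by Adam, Theorem~\ref{theo:main} applies through its computed gap.
\end{rema}

\section{Computational strategy}

It remains to drive the gap to zero. Let $|\nu|_1$ be the total variation norm. By~\eqref{eq:gradient} and the elementary bounds~\eqref{eq:a} and~\eqref{eq:crude} below, there is an explicit $C_0\ge1$ such that $\Lambda:=C_0n^{-1}\sum_ie^{C_0|Z_i|}$ satisfies
\begin{equation}\label{eq:smooth}
|\D^m\SURE(G)[\nu,\dots,\nu]|\le\Lambda|\nu|_1^m\quad(m=0,1,2),\qquad|g_G(u)-g_G(u')|\le\Lambda|u-u'|,
\end{equation}
for all $G\in\cP$, all signed measures $\nu$ on $B$ and all $u,u'\in B$. Every moment of $\Lambda$ is bounded uniformly in $n$. Given $\epsilon\in(0,1]$, let $u_1,\dots,u_K\in B$ be an $\epsilon/(2\Lambda)$-net of $B$ with $K\le(1+4M\Lambda/\epsilon)^d$.

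\paragraph{Gradient descent.}
Let $\pi(\theta)$ be the softmax of $\theta\in\RR^K$, and put
\[
G_\theta=\sum_{j=1}^K\pi_j(\theta)\delta_{u_j},\qquad\Psi(\theta)=\SURE(G_\theta)-\frac{\epsilon}{2K}\sum_{j=1}^K\log\pi_j(\theta).
\]
Run gradient descent on $\Psi$ from $\theta=0$ with step $1/(4\Lambda)$, and stop when $|\nabla\Psi|\le\epsilon/(2K)$. The small barrier is the device used by \citet{agarwal} for softmax policies.

\paragraph{Particle insertion.}
Start from any finitely supported $G\in\cP$. Find the $u_j$ that minimizes $g_G(u_j)$, and stop if $g_G(u_j)\ge-\epsilon/2$. Otherwise replace $G$ by $(1-s)G+s\delta_{u_j}$ with $s=|g_G(u_j)|/(4\Lambda)$, and repeat. This is the Frank--Wolfe method.

\begin{theo}\label{theo:algo}
For every data set, both methods return a prior with gap at most $\epsilon$. Gradient descent takes at most $64\Lambda^2K^2/\epsilon^2$ steps, and particle insertion at most $64\Lambda^2/\epsilon^2$. On the event of Theorem~\ref{theo:main}(b), and for $\epsilon\ge n^{-A}$, both outputs minimize SURE over $\cP$ up to $C_A\epsilon$, and particle insertion takes at most $C_A\Lambda/\epsilon$ steps.
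\end{theo}

The proof is in Supplement~\ref{app:algo}. With $\epsilon=1/n$, either method computes an estimator satisfying Corollary~\ref{coro:strata}, in an expected number of arithmetic operations that is polynomial in $n$.

\section{Proof elements}\label{sec:elements}

We state three intermediate results and deduce Theorem~\ref{theo:main} from them. They are proved in Supplements~\ref{app:approx}--\ref{app:noise}.

\subsection{A norm on differences of priors}

For a signed measure $\nu$ on $B$, put
\[
a_{\nu,\sigma}(z)=\frac{f_{\nu,\sigma}(z)}{\varphi_\sigma(z)}=\int e^{(u\cdot z-|u|^2/2)/\sigma^2}\nu(du),\qquad[\nu]_\sigma(z)=\max_{|\beta|\le2}|\partial^\beta a_{\nu,\sigma}(z)|.
\]
For $G\in\cP$ and $\sigma\ge1$ we have $t_{G,\sigma}=\sigma^2\nabla\log a_{G,\sigma}$ and
\begin{equation}\label{eq:a}
a_{G,\sigma}(z)\ge e^{-M|z|-M^2/2},\qquad|\partial^\beta a_{G,\sigma}|\le M^{|\beta|}a_{G,\sigma},\qquad[\nu]_\sigma(z)\le Ce^{M|z|}|\nu|_1 .
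\end{equation}
Let $F$ stand for either $\SURE$ or $L$, and write $F=n^{-1}\sum_iF_i$. Each $F_i(G)$ is a polynomial in $Z_i$, $\mu_i$, $\sigma_i$, $1/a_{G,\sigma_i}(Z_i)$ and $\partial^\beta a_{G,\sigma_i}(Z_i)$ with $|\beta|\le2$. Hence, for $0\le m\le3$,
\begin{equation}\label{eq:crude}
|\D^mF_i(G)[\nu_1,\dots,\nu_m]|\le Ce^{C|Z_i|}\prod_{l=1}^m[\nu_l]_{\sigma_i}(Z_i).
\end{equation}
In particular, $\D^mR=\E\,\D^mF$. Let $\cD=\{G-H:G,H\in\cP\}$, and abbreviate $f_i=f_{G_i,\sigma_i}$, $f_i^\circ=f_{G_\circ,\sigma_i}$ and $a_i^\circ=a_{G_\circ,\sigma_i}$. We measure $\nu\in\cD$ by
\[
\|\nu\|^2=\avg\int|\nabla\phi_{i,\nu}|^2f_i,\qquad\phi_{i,\nu}=\frac{a_{\nu,\sigma_i}}{a_i^\circ}=\frac{f_{\nu,\sigma_i}}{f_i^\circ}.
\]
By~\eqref{eq:a}, $\|\nu\|\le C$ on $\cD$. This averaged norm controls everything else, with an arbitrarily small loss in the exponent.

\begin{lemm}[Stability]\label{lemm:stability}
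For all $\gamma\in(0,1)$, $\nu\in\cD$, $\sigma\in[1,\sbar]$ and $z\in\RR^d$, we have $[\nu]_\sigma(z)\le C_\gamma\|\nu\|^{1-\gamma}e^{\gamma|z|^2}$.
\end{lemm}

Insert the lemma into~\eqref{eq:crude} with a smaller $\gamma$, and note that $\E e^{|Z_i|^2/(8\sbar^2)}\le C$. For all $\gamma\in(0,1)$, $0\le m\le3$, $G\in\cP$ and $\nu_l\in\cD$, we get
\begin{align}
|\D^mF_i(G)[\nu_1,\dots,\nu_m]|&\le C_\gamma e^{\gamma|Z_i|^2}\prod_l\|\nu_l\|^{1-\gamma},\label{eq:Fder}\\
|\D^mR(G)[\nu_1,\dots,\nu_m]|&\le C_\gamma\prod_l\|\nu_l\|^{1-\gamma}.\label{eq:Rder}
\end{align}
These bounds require neither (W) nor (N).

\subsection{The population risk and the noise}

Since $G_\circ$ minimizes $R$ over a convex set, $\D R(G_\circ)[G-G_\circ]\ge0$. Put
\[
e(G)=\D R(G_\circ)[G-G_\circ]+\|G-G_\circ\|^2 .
\]

\begin{prop}[Population geometry]\label{prop:geometry}
There is $\delta>0$ such that, under (W) or (N):
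\begin{enumerate}[label=(\roman*)]
\item $\|\nu\|^2\le\D^2R(G_\circ)[\nu,\nu]\le C\|\nu\|^2$ for all $\nu\in\cD$;
\item $\D R(G)[G-G_\circ]\ge c\,e(G)$ and $R(G)-R_\circ\le C\,e(G)$ for all $G\in\cP$.
\end{enumerate}
\end{prop}

Part (i) is the reason a constant number of strata suffices. Misspecification adds to the Hessian a term that involves the functions $\phi_{i,\nu}$ but not their gradients. This term is negligible on high frequencies. On low frequencies, units with nearby noise levels behave alike, so their misspecification averages out.

\begin{prop}[Noise]\label{prop:noise}
Assume only~\eqref{eq:model}, and let $\Xi_F=F-R$ for $F\in\{\SURE,L\}$.
\begin{enumerate}[label=(\roman*)]
\item For $\eta\in(0,1]$, the variable $U_F(\eta)=\sup_{\nu\in\cD}\{|\D\Xi_F(G_\circ)[\nu]|-\eta\|\nu\|^2\}\ge0$ satisfies $\E U_F(\eta)\le C\ell_n^{d+1}/(\eta n)$.
\item For $A\ge1$ there is an event $\Omega_A$ of probability at least $1-C_An^{-A}$ on which, for both choices of $F$, all $G\in\cP$ and all $\nu\in\cD$,
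\[
|\Xi_F(G)|+|\D\Xi_F(G)[\nu]|\le C_An^{-1/3},\qquad|\D^2\Xi_F(G)[\nu,\nu]|\le C_A\big(n^{-1/4}\|\nu\|^2+n^{-A}\big).
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{theo:main}}

We may assume that $n$ is large. Otherwise (a) follows from $0\le L\le4M^2$, and (b) is vacuous for large $C_A$.

\emph{Part (a).} Work on $\Omega_1$. Fix any $G\in\cP$ and let $\nu=G-G_\circ$. Let $c\le1$ be the constant in Proposition~\ref{prop:geometry}(ii), and let $U=U_{\SURE}(c/4)+U_L(c/4)$. Then
\begin{align*}
\gap(G)&\ge\D\SURE(G)[\nu]\\
&=\D R(G)[\nu]+\D\Xi_{\SURE}(G_\circ)[\nu]+\int_0^1\D^2\Xi_{\SURE}(G_\circ+s\nu)[\nu,\nu]\,ds\\
&\ge c\,e(G)-\big(c/4+Cn^{-1/4}\big)\|\nu\|^2-U-C/n .
\end{align*}
As $\|\nu\|^2\le e(G)$, this gives $e(G)\le C\{\gap(G)+U+1/n\}$. By Proposition~\ref{prop:geometry}(ii), $R(G)-R_\circ$ obeys the same bound. So does $L(G)-L(G_\circ)$, because a second-order expansion of $\Xi_L$ gives
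\[
L(G)-L(G_\circ)=R(G)-R_\circ+\Xi_L(G)-\Xi_L(G_\circ)\le C\,e(G)+U+C/n .
\]
These bounds hold for all $G$ at once, hence for $\hG$. Off $\Omega_1$, which has probability at most $C/n$, both differences are at most $4M^2$. Take expectations, using $\E L(G_\circ)=R_\circ$ and Proposition~\ref{prop:noise}(i).

\emph{Part (b).} Work on $\Omega_A$, and let $H$ minimize SURE over $\cP$. We have $\SURE(G)-\SURE(H)\le4M^2+C_A$, so we may assume $\gap(G)\le1$. Every $G'\in\cP$ satisfies
\[
c\|G'-G_\circ\|^2\le\D R(G')[G'-G_\circ]\le\gap(G')+C_An^{-1/3}.
\]
Since $\gap(H)=0$, the segment from $G$ to $H$ lies within distance $r$ of $G_\circ$, where $r^2=C_A\{\gap(G)+n^{-1/3}\}$. Let $\nu=H-G$, and let $G'$ be on the segment. Proposition~\ref{prop:geometry}(i), the bound~\eqref{eq:Rder} with $m=3$ and Proposition~\ref{prop:noise}(ii) give
\begin{align*}
\D^2\SURE(G')[\nu,\nu]&\ge\tfrac12\|\nu\|^2-C_\gamma r^{1-\gamma}\|\nu\|^{2-2\gamma}-C_An^{-A}\\
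&\ge-C_\gamma r^{(1-\gamma)/\gamma}-C_An^{-A},
\end{align*}
the last step by Young's inequality. Choose $\gamma$ so that $(1-\gamma)/\gamma=6A$. Then $r^{6A}\le C_A\{\gap(G)+n^{-A}\}$. As $\D\SURE(G)[\nu]\ge-\gap(G)$, Taylor's formula along the segment yields $\SURE(H)\ge\SURE(G)-C_A\{\gap(G)+n^{-A}\}$.\qed

\appendix
\section*{Supplement}

\section{Weighted inequalities and proof of Lemma~\ref{lemm:stability}}\label{app:approx}

\begin{lemm}\label{lemm:weighted}
Let $G,H\in\cP$, $\sigma\in[1,\sbar]$ and $f=f_{G,\sigma}$. Let $\psi$ be smooth, with $\psi$ and $\nabla\psi$ of at most exponential growth.
\begin{enumerate}[label=(\roman*)]
\item $\int|z|^2\psi^2f\le C\int(\psi^2+|\nabla\psi|^2)f$.
\item If $\int\psi f_{H,\sigma}=0$, then $\int(1+|z|^2)\psi^2f\le C\int|\nabla\psi|^2f$.
\item Let $w=\varphi_\sigma e^v$, with $v$ smooth and $|\nabla v|\le3M$. Every polynomial $P$ of degree at most $k$, where $k\ge1$, satisfies $\int|\nabla P|^2w\le Ck\int P^2w$.
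\end{enumerate}
\end{lemm}

\begin{proof}
(i) Expand $\int\dv(z\psi^2f)=0$, using $\nabla f=\sigma^{-2}(t_{G,\sigma}-z)f$ and $|t_{G,\sigma}|\le M$. This gives
\[
\int|z|^2\psi^2f\le d\sigma^2\int\psi^2f+2\sigma^2\int|z||\psi||\nabla\psi|f+M\int|z|\psi^2f .
\]
The Cauchy--Schwarz inequality absorbs the factors $|z|$ into the left side.

(ii) By \citet[Theorem 1.2]{bardet}, $f$ satisfies the Poincar\'e inequality $\operatorname{Var}_f(\psi)\le\sigma^2e^{4M^2/\sigma^2}\int|\nabla\psi|^2f$. The mean $\bar\psi=\int\psi f$ equals $-\int(\psi-\bar\psi)f_{H,\sigma}$. So $\bar\psi^2\le\operatorname{Var}_f(\psi)\int f_{H,\sigma}^2/f\le C\operatorname{Var}_f(\psi)$ by~\eqref{eq:a}. Now apply (i).

(iii) This is the argument of \citet[Section 3]{chenwu}. By Fubini's theorem we may take $d=1$. Let $p_0,p_1,\dots$ be the orthonormal polynomials of $L^2(w)$ with positive leading coefficients, and let $\alpha_j=\langle zp_{j-1},p_j\rangle>0$. For $l<j$, integration by parts gives $\langle p_j',p_l\rangle=\langle p_j,(z/\sigma^2-v')p_l\rangle$. Therefore
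\[
p_j'=\sigma^{-2}\alpha_jp_{j-1}+r_j,\qquad\|r_j\|_{L^2(w)}\le3M,
\]
where $r_j$ is the projection of $-v'p_j$ on the polynomials of degree less than $j$. Comparing leading coefficients gives $\langle p_j',p_{j-1}\rangle=j/\alpha_j$. Thus $j/\alpha_j\ge\alpha_j/\sigma^2-3M$, and so $\alpha_j\le C\sqrt j$. For $P=\sum_{j\le k}c_jp_j$ we obtain
\[
\|P'\|_{L^2(w)}\le C\sqrt k\,\|P\|_{L^2(w)}+3M\sum_{j=1}^k|c_j|\le C\sqrt k\,\|P\|_{L^2(w)}.\qedhere
\]
\end{proof}

For an integer $k\ge1$ and $\nu\in\cD$, let $x_k(\nu)=(\int u^\alpha d\nu)_{1\le|\alpha|\le k}\in\RR^N$, where $N\le(k+1)^d$. Let $\He_\alpha$ be the Hermite polynomials, defined by $e^{s\cdot y-|s|^2/2}=\sum_\alpha s^\alpha\He_\alpha(y)/\alpha!$. For $x\in\RR^N$, put
\[
P_{x,\sigma}(z)=\sum_{1\le|\alpha|\le k}\frac{x_\alpha}{\sigma^{|\alpha|}\alpha!}\He_\alpha(z/\sigma),\qquad\psi_{i,x}=\frac{P_{x,\sigma_i}}{a_i^\circ},\qquad\|x\|_k^2=\avg\int|\nabla\psi_{i,x}|^2f_i .
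\]
The same vector $x$ serves all noise levels. Note that $\int\psi_{i,x}f_i^\circ=\int P_{x,\sigma_i}\varphi_{\sigma_i}=0$, so Lemma~\ref{lemm:weighted}(ii) applies to $\psi_{i,x}$. The weight $w_i=f_i/(a_i^\circ)^2$ has the form required in Lemma~\ref{lemm:weighted}(iii).

\begin{lemm}\label{lemm:poly}
The map $x\mapsto\|x\|_k$ is a Euclidean norm on $\RR^N$. For $\nu\in\cD$, $x\in\RR^N$, $\sigma\in[1,\sbar]$ and $|\beta|\le2$,
\begin{align}
|\partial^\beta(a_{\nu,\sigma}-P_{x_k(\nu),\sigma})(z)|&\le k^{-k/2}e^{C(k+\sqrt k|z|)},\label{eq:trunc}\\
\big|\,\|x_k(\nu)\|_k-\|\nu\|\,\big|&\le k^{-k/2}e^{Ck},\label{eq:norms}\\
|\partial^\beta P_{x,\sigma}(z)|&\le\|x\|_k\,e^{C(k+\sqrt k|z|)}.\label{eq:pointwise}
\end{align}
\end{lemm}

\begin{proof}
Consider the entire function
\[
\tau\mapsto\partial_z^\beta\int e^{(\tau u\cdot z-\tau^2|u|^2/2)/\sigma^2}\nu(du).
\]
Its value at $\tau=1$ is $\partial^\beta a_{\nu,\sigma}(z)$. Since $\nu(B)=0$, its Taylor polynomial of degree $k$ takes the value $\partial^\beta P_{x_k(\nu),\sigma}(z)$ there. On the circle $|\tau|=2\sqrt k$ the function is bounded by $e^{C(k+\sqrt k|z|)}$. Cauchy's estimates give~\eqref{eq:trunc}. Then~\eqref{eq:norms} follows from~\eqref{eq:a}, the triangle inequality and the bound $\int e^{C\sqrt k|z|}f_i\le e^{C'k}$.

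For~\eqref{eq:pointwise}, choose $i$ with $\int|\nabla\psi_{i,x}|^2f_i\le\|x\|_k^2$. Write $P=P_{x,\sigma_i}$ and $\varphi=\varphi_{\sigma_i}$. By Lemma~\ref{lemm:weighted}(ii), $\int P^2w_i\le C\|x\|_k^2$. H\"older's inequality gives
\[
\int P^2\varphi\le\Big(\int P^2w_i\Big)^{1/2}\Big(\int P^4\varphi\Big)^{1/4}\Big(\int\varphi^3/w_i^2\Big)^{1/4}.
\]
The last factor is bounded by~\eqref{eq:a}. Gaussian hypercontractivity \citep[Theorem 5.10]{janson} states that $\|P\|_{L^4(\varphi)}\le3^{k/2}\|P\|_{L^2(\varphi)}$ for polynomials of degree at most $k$. Hence $\int P^2\varphi\le C3^k\|x\|_k^2$. By orthogonality, $\int P^2\varphi=\sum_\alpha x_\alpha^2\sigma_i^{-2|\alpha|}/\alpha!$, and so
\[
\sum_\alpha x_\alpha^2/\alpha!\le e^{Ck}\|x\|_k^2 .
\]
In particular the quadratic form $\|x\|_k^2$ is positive definite. Cauchy's estimate for the generating function on $|s|=\sqrt j$ gives $|\He_j(y)|\le\sqrt{j!}\,e^{\sqrt j|y|+j/2}$ for $y\in\RR$. Together with $\He_j'=j\He_{j-1}$, this bounds $|\partial^\beta\He_\alpha(y)|/\sqrt{\alpha!}$ by $e^{C(k+\sqrt k|y|)}$ for $|\alpha|\le k$. The Cauchy--Schwarz inequality and $N\le e^{Ck}$ now give~\eqref{eq:pointwise}.
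\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:stability}]
Lemma~\ref{lemm:poly} and the inequality $C\sqrt k|z|\le\gamma|z|^2+C^2k/(4\gamma)$ show that, for every $k\ge1$,
\[
[\nu]_\sigma(z)\le e^{C_\gamma k+\gamma|z|^2}\big(\|\nu\|+k^{-k/2}\big).
\]
If $\|\nu\|=0$, let $k\to\infty$. Otherwise take the least $k\ge1$ with $k^{-k/2}\le\|\nu\|$. If $k=1$, then $1\le\|\nu\|\le C$ and we are done. If $k\ge2$, then $e^{C_\gamma k}\le C_\gamma'(k-1)^{\gamma(k-1)/2}\le C'_\gamma\|\nu\|^{-\gamma}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:geometry}}\label{app:geometry}

\subsection{The limit of narrow strata}\label{app:limit}

Consider any sequence of models~\eqref{eq:model}, with arbitrary sample sizes, along which $\max_i\sigma_i-\min_i\sigma_i\to0$. Passing to a subsequence, we may assume that $G_\circ$ converges and that
\begin{equation}\label{eq:weak}
\avg G_i\otimes\delta_{\sigma_i}\longrightarrow G_*\otimes\delta_{\sigma_*}\qquad\text{weakly on }B\times[1,\sbar].
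\end{equation}
Let $R_*$ be the risk in the well-specified model with prior $G_*$ and noise level $\sigma_*$.

The risk $R(G)$ is the integral of $\int|t_{G,\sigma}(z)-u|^2\varphi_\sigma(z-u)\,dz$ against the measure on the left of~\eqref{eq:weak}. This function of $(u,\sigma,G)$ is jointly continuous on a compact space, by~\eqref{eq:a} and dominated convergence. The same is true of the functions whose integrals are $\D R(G)[G-G_\circ]$ and $\|G-G_\circ\|^2$, with $G_\circ$ as a further argument. All three quantities therefore converge to their counterparts in the limit model whenever $G$ converges.

In particular, the limit of $G_\circ$ minimizes $R_*$, so it has the same posterior mean function as $G_*$. The posterior mean determines the marginal density, which determines the prior. Hence $G_\circ\to G_*$.

\subsection{Proof of part (i)}

Write $\phi_i=\phi_{i,\nu}$ and $t_i^\circ=t_{G_\circ,\sigma_i}$. The posterior mean under $G_\circ+s\nu$ is $t_i^\circ+\sigma_i^2\nabla\log(1+s\phi_i)$. Up to a constant, the risk of unit $i$ is the squared $L^2(f_i)$ distance from this function to $t_{G_i,\sigma_i}$. Differentiating twice at $s=0$ and integrating by parts, we find
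\begin{equation}\label{eq:hessian}
\D^2R(G_\circ)[\nu,\nu]=\frac2n\sum_{i=1}^n\Big\{\sigma_i^4\int|\nabla\phi_i|^2f_i+\int\kappa_i\phi_i^2\Big\},\qquad\kappa_i=\sigma_i^2\dv\big\{(t_i^\circ-t_{G_i,\sigma_i})f_i\big\}.
\end{equation}
As $1\le\sigma_i\le\sbar$, it suffices to prove
\begin{equation}\label{eq:perturb}
\Big|\avg\int\kappa_i\phi_i^2\Big|\le\tfrac12\|\nu\|^2 .
\end{equation}
Under (W), the common prior is the unique minimizer of $R$, and $\kappa_i=0$. Assume (N), and fix $T\ge1$.

\emph{The region $|z|>T$.} By~\eqref{eq:a}, $|\kappa_i|\le C(1+|z|)f_i$. Since $\int\phi_if_i^\circ=\nu(B)=0$, Lemma~\ref{lemm:weighted}(ii) gives
\begin{equation}\label{eq:hardy}
\int(1+|z|^2)\phi_i^2f_i\le C\int|\nabla\phi_i|^2f_i .
\end{equation}
So this region contributes at most $(C/T)\|\nu\|^2$ to the left side of~\eqref{eq:perturb}.

\emph{The region $|z|\le T$.} Put $h_i=f_{\nu,\sigma_i}=\phi_if_i^\circ$ and $h_0=f_{\nu,\sigma_0}$, where $\sigma_0=\max_i\sigma_i$. Let $\|\cdot\|_2$ be the norm of $L^2(dz)$. By~\eqref{eq:a}, $(1+|z|)^2(f_i^\circ)^2\le Cf_i$ and $|\nabla f_i^\circ|\le C(1+|z|)f_i^\circ$. With~\eqref{eq:hardy} this gives
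\[
\|h_i\|_2^2+\|\nabla h_i\|_2^2\le C\int|\nabla\phi_i|^2f_i .
\]
The Fourier transform of $h_0$ is that of $h_i$ multiplied by $e^{-(\sigma_0^2-\sigma_i^2)|\xi|^2/2}$. By Plancherel's theorem and $1-e^{-y}\le\sqrt y$,
\[
\|h_0\|_2\le\|h_i\|_2,\qquad\|h_i-h_0\|_2\le\sqrt{\sbar\delta}\,\|\nabla h_i\|_2 .
\]
Now $\kappa_i\phi_i^2=\tilde\kappa_ih_i^2$, where $\tilde\kappa_i=\kappa_i/(f_i^\circ)^2$ is bounded by $C_T$ on $|z|\le T$. Replacing $h_i^2$ by $h_0^2$ and using the last two displays, we obtain
\[
\Big|\avg\int_{|z|\le T}\kappa_i\phi_i^2\Big|\le\big(C_T\sqrt\delta+C\omega_T\big)\|\nu\|^2,\qquad\omega_T=\sup_{|z|\le T}\Big|\avg\tilde\kappa_i(z)\Big| .
\]

We claim that $\omega_T\to0$ as $\delta\to0$, uniformly over all models satisfying (N). It is enough to check this along a subsequence as in Section~\ref{app:limit}. Since $t_{G_i,\sigma_i}f_i=\int u\,\varphi_{\sigma_i}(\cdot-u)\,G_i(du)$, the average of the $\tilde\kappa_i(z)$ is the integral of
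\[
\frac{\sigma^2\dv_z\{(t_{G_\circ,\sigma}(z)-u)\,\varphi_\sigma(z-u)\}}{f_{G_\circ,\sigma}(z)^2}
\]
against the measure on the left of~\eqref{eq:weak}. This expression is jointly continuous in $(z,u,\sigma,G_\circ)$. The average therefore converges, uniformly on $|z|\le T$, to the integral of the same expression with $G_\circ=G_*$ and $\sigma=\sigma_*$ against $G_*(du)$. That integral vanishes by the definition of the posterior mean, which proves the claim.

Choosing first $T$ large and then $\delta$ small gives~\eqref{eq:perturb}.

\subsection{Proof of part (ii)}

Let $\nu=G-G_\circ$. By~\eqref{eq:Rder} with $\gamma=1/6$, we have $|\D^3R(G')[\nu,\nu,\nu]|\le C\|\nu\|^{5/2}$ for all $G'\in\cP$. Taylor's formula, part (i) and $\|\nu\|\le C$ give $R(G)-R_\circ\le Ce(G)$, as well as
\[
\D R(G)[\nu]\ge\D R(G_\circ)[\nu]+\|\nu\|^2-C\|\nu\|^{5/2}.
\]
Thus $\D R(G)[\nu]\ge e(G)/2$ whenever $\|\nu\|\le r_0$, for a constant $r_0>0$ that does not depend on $\delta$. Since $e(G)\le C$, it remains to show that $\D R(G)[\nu]\ge c$ when $\|\nu\|\ge r_0$.

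Under (W), let $\rho_i=f_i/f_{G,\sigma_i}$ and $b_i=|t_{G,\sigma_i}-t_i^\circ|$. By~\eqref{eq:identity} and the definition of the norm,
\[
\D R(G)[\nu]=\frac2n\sum_{i=1}^n\int\rho_ib_i^2f_i,\qquad\|\nu\|^2=\avg\sigma_i^{-4}\int\rho_i^{-2}b_i^2f_i .
\]
As $\int\rho_i^{-5}b_i^2f_i\le C$ by~\eqref{eq:a}, the Cauchy--Schwarz inequality gives $\D R(G)[\nu]\ge c\|\nu\|^4\ge cr_0^4$.

Under (N), suppose that no $\delta>0$ and $c>0$ work. Then there is a sequence of models as in Section~\ref{app:limit}, with priors $G$ converging to some $G'$, such that $\|G-G_\circ\|\ge r_0$ and $\limsup\D R(G)[G-G_\circ]\le0$. In the limit, $G'\ne G_*$ and $\D R_*(G')[G'-G_*]\le0$. This contradicts~\eqref{eq:identity}, because distinct priors have distinct posterior mean functions.\qed

\section{Proof of Proposition~\ref{prop:noise}}\label{app:noise}

\subsection{Proof of part (i)}

Take $k=\lceil4\ell_n\rceil$. For any fixed $C$ we then have $k^{-k/2}e^{Ck}\le C'/n$. With $\psi=\phi_{i,\nu}$, the derivative $\D F_i(G_\circ)[\nu]$ equals
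\[
2\sigma_i^2\big\{(t_i^\circ(Z_i)-Z_i)\cdot\nabla\psi(Z_i)+\sigma_i^2\tr\nabla^2\psi(Z_i)\big\}\qquad\text{or}\qquad2\sigma_i^2(t_i^\circ(Z_i)-\mu_i)\cdot\nabla\psi(Z_i),
\]
according as $F=\SURE$ or $F=L$. Let $Y_i(x)$ be the same expression with $\psi=\psi_{i,x}$. It is linear in $x\in\RR^N$. Lemma~\ref{lemm:weighted}(i), applied to the coordinates of $\nabla\psi$, gives
\[
\E Y_i(x)^2\le C\int\big\{(1+|z|^2)|\nabla\psi|^2+|\nabla^2\psi|^2\big\}f_i\le C\int\big(|\nabla\psi|^2+|\nabla^2\psi|^2\big)f_i .
\]
Write $P=P_{x,\sigma_i}$. By~\eqref{eq:a},
\[
|\nabla^2\psi|\le C\big(|P|+|\nabla P|+|\nabla^2P|\big)/a_i^\circ,\qquad|\nabla P|/a_i^\circ\le|\nabla\psi|+M|\psi| .
\]
Lemma~\ref{lemm:weighted}(ii) gives $\int(P^2+|\nabla P|^2)w_i\le C\int|\nabla\psi|^2f_i$. Lemma~\ref{lemm:weighted}(iii), applied to the coordinates of $\nabla P$, gives $\int|\nabla^2P|^2w_i\le Ck\int|\nabla P|^2w_i$. Hence $\E Y_i(x)^2\le Ck\int|\nabla\psi_{i,x}|^2f_i$.

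By independence, the random linear functional $\Gamma(x)=n^{-1}\sum_i\{Y_i(x)-\E Y_i(x)\}$ satisfies $\E\Gamma(x)^2\le Ck\|x\|_k^2/n$. Let $\zeta$ be its dual norm. Summing over an orthonormal basis of $(\RR^N,\|\cdot\|_k)$ gives
\[
\E\zeta^2\le CkN/n\le C\ell_n^{d+1}/n .
\]
By~\eqref{eq:trunc}, the variable $\zeta'=\sup_{\nu\in\cD}|\D\Xi_F(G_\circ)[\nu]-\Gamma(x_k(\nu))|$ has $\E\zeta'\le k^{-k/2}e^{Ck}\le C/n$. By~\eqref{eq:norms},
\[
|\D\Xi_F(G_\circ)[\nu]|-\eta\|\nu\|^2\le\zeta(\|\nu\|+C/n)+\zeta'-\eta\|\nu\|^2\le\frac{\zeta^2}{4\eta}+\frac{C\zeta}{n}+\zeta' .
\]
Take the supremum over $\nu$ and then expectations.

\subsection{Proof of part (ii)}

Assume $n\ge2$. Choose $T^2=C_A\log n$ so that $\PP(|Z_i|>T)\le n^{-2A-1}$ for all $i$. Then choose $\gamma=\gamma(A)\le1/(16\sbar^2)$ so small that $e^{\gamma T^2}\le n^{1/12}$ and $(1-\gamma)/(12\gamma)\ge A$.

\emph{A net.} Take $k=\lceil C_A\log n\rceil$ with $C_A$ so large that the right side of~\eqref{eq:norms} is at most $n^{-2A-2}/2$. The vectors $x_k(G-G_\circ)$, $G\in\cP$, lie in a ball of radius $C$ in an $N$-dimensional normed space. A volume argument and~\eqref{eq:norms} give a deterministic $n^{-2A-2}$-net $\mathcal N\subset\cP$ for $\|\cdot\|$, with $\log|\mathcal N|\le C_A(\log n)^{d+1}$.

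\emph{Points of the net.} Fix $G,H,H'\in\mathcal N$ and $m\in\{0,1,2\}$. Put $\nu=H-H'$ and $X_i=\D^mF_i(G)[\nu,\dots,\nu]$. By~\eqref{eq:Fder}, the variables $X_i\mathbf 1\{|Z_i|\le T\}$ are bounded by $C_An^{1/12}\|\nu\|^{m(1-\gamma)}$. By the Cauchy--Schwarz inequality, their means differ from $\E X_i$ by at most $C_An^{-A}$. Hoeffding's inequality shows that their average deviates from its mean by more than $n^{-1/3}\|\nu\|^{m(1-\gamma)}$ with probability at most $2\exp(-c_An^{1/6})$. By a union bound, there is an event $\Omega_A$ of probability at least $1-C_An^{-A}$ on which $\max_i|Z_i|\le T$ and
\begin{equation}\label{eq:uniform}
|\D^m\Xi_F(G)[\nu,\dots,\nu]|\le C_A\big(n^{-1/3}\|\nu\|^{m(1-\gamma)}+n^{-A}\big)
\end{equation}
for all such $G,H,H',m$ and both $F$.

\emph{General points.} On $\Omega_A$, replace arbitrary $G,H,H'\in\cP$ by their nearest points in $\mathcal N$. By multilinearity and~\eqref{eq:Fder}--\eqref{eq:Rder}, with derivatives up to order three, the left side of~\eqref{eq:uniform} changes by at most $C_An^{1/12}n^{-(2A+2)(1-\gamma)}\le C_An^{-A}$. The right side changes by at most $C_An^{-A}$. So~\eqref{eq:uniform} holds for all $G\in\cP$ and $\nu\in\cD$, with a larger constant.

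The cases $m=0,1$ give the first claim. For $m=2$, if $\|\nu\|^{2\gamma}\ge n^{-1/12}$ then $n^{-1/3}\|\nu\|^{2-2\gamma}\le n^{-1/4}\|\nu\|^2$. Otherwise $\|\nu\|^{2-2\gamma}\le n^{-(1-\gamma)/(12\gamma)}\le n^{-A}$.\qed

\section{Proof of Theorem~\ref{theo:algo}}\label{app:algo}

By~\eqref{eq:smooth} and the choice of the net,
\begin{equation}\label{eq:netgap}
\gap(G)\le\epsilon/2-\min_jg_G(u_j).
\end{equation}

\emph{Gradient descent.} We have
\[
\partial_j\Psi(\theta)=\pi_j(\theta)\{g_{G_\theta}(u_j)+\epsilon/2\}-\epsilon/(2K).
\]
At termination $\partial_j\Psi\ge-\epsilon/(2K)$, so $g_{G_\theta}(u_j)\ge-\epsilon/2$ for every $j$. By~\eqref{eq:netgap}, $\gap(G_\theta)\le\epsilon$.

Along a unit direction in $\theta$, the first two derivatives of $\pi$ have $\ell_1$ norms at most $1$ and $2$, and the barrier has second derivative at most $\epsilon/2$. By~\eqref{eq:smooth}, the Hessian of $\Psi$ has norm at most $4\Lambda$. Each step therefore lowers $\Psi$ by at least $|\nabla\Psi|^2/(8\Lambda)\ge\epsilon^2/(32\Lambda K^2)$. The barrier is smallest at $\theta=0$, so $\Psi(0)-\inf\Psi\le2\Lambda$. This bounds the number of steps.

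\emph{Particle insertion.} At termination the gap is at most $\epsilon$, by~\eqref{eq:netgap}. Before termination, $y=-\min_jg_G(u_j)$ lies in $(\epsilon/2,2\Lambda]$, so $s\le1/2$. A step lowers SURE by at least
\[
sy-2\Lambda s^2=y^2/(8\Lambda)\ge\epsilon^2/(32\Lambda).
\]
As $|\SURE|\le\Lambda$, there are at most $64\Lambda^2/\epsilon^2$ steps.

\emph{Global optimality.} On the event of Theorem~\ref{theo:main}(b), a gap of at most $\epsilon$, with $\epsilon\ge n^{-A}$, implies that SURE exceeds its minimum by at most $2C_A\epsilon$. Let $v_t$ be this excess after $t$ insertion steps. Before termination, $v_t\le C_A(y+3\epsilon/2)\le4C_Ay$. So $v_{t+1}\le v_t-v_t^2/\beta$ with $\beta=128C_A^2\Lambda$, and hence $v_t\le\beta/t$. If the method runs for $2t$ steps, the last $t$ of them show that $t\epsilon^2/(32\Lambda)\le\beta/t$. Thus $t\le64C_A\Lambda/\epsilon$.\qed

\section{Proof of Theorem~\ref{theo:lower}}\label{app:lower}

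Let $\Delta$ be a large constant, and choose the integer $q$ so that $\lambda=1/q$ lies between $4e^{-\Delta^2/8}$ and $5e^{-\Delta^2/8}$. The units with noise level $1$ have mean $0$. The others have prior $p\delta_0+(1-p)\delta_\Delta$, where $p\in[0,1]$. The resulting risk $R_p$ is affine in $p$ and does not depend on $n$.

Let $m=m(G)$ be the mean of $G$, and let $h(G)=\E\,t_{G,1}(\xi)^2$ with $\xi\sim\mathrm N(0,1)$. At $Z=v+\sbar\xi$, the posterior density relative to $G$ is proportional to $\exp\{u\xi/\sbar+(uv-u^2/2)/\sbar^2\}$. By bounded convergence, as $\sbar\to\infty$,
\[
(1+\lambda)R_p(G)\longrightarrow Q_p(G):=h(G)+\lambda\big\{pm^2+(1-p)(m-\Delta)^2\big\},
\]
uniformly in $G$ and $p$. Put $m_0=e^{-\Delta}$, $\mathcal A=\{G:m(G)\le m_0\}$ and $\mathcal B=\{G:m(G)\ge2m_0\}$.

\emph{Step 1: a barrier.} We claim that, for large $\Delta$,
\begin{equation}\label{eq:barrier}
m(G)\ge m_0\quad\Longrightarrow\quad h(G)\ge e^{-\Delta^2/8-3\Delta/4}.
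\end{equation}
Write $a=a_{G,1}$. The function $t=t_{G,1}=(\log a)'$ is nonnegative and nondecreasing, and $a(0)\le1$. Separating the cases $a(z)\le2$ and $a(z)>2$, we get for $z>0$
\[
t(z)\ge\min\{a'(z)/2,\ (\log2)/z\},\qquad h(G)\ge t(z)^2\,\PP(\xi\ge z).
\]
Suppose first that $\int_{[0,\Delta/2]}u\,dG\ge m_0/2$. Then $a'(\Delta/4)\ge m_0/2$, and so $h(G)\ge e^{-\Delta^2/32-O(\Delta)}$. Otherwise $\int_{(\Delta/2,\Delta]}u\,dG\ge m_0/2$. Take $z=\Delta/2+1$. Since $uz-u^2/2\ge\Delta$ on $[\Delta/2,\Delta]$, we have $a'(z)\ge1/2$ and $t(z)\ge1/\Delta$. So $h(G)\ge e^{-\Delta^2/8-\Delta/2-O(\log\Delta)}$. In both cases~\eqref{eq:barrier} holds. Consequently, if $m_0\le m(G)\le2m_0$, then for all $p$,
\[
Q_p(G)-Q_p(\delta_0)\ge h(G)-4\lambda\Delta m_0\ge e^{-\Delta^2/8}\big(e^{-3\Delta/4}-20\Delta e^{-\Delta}\big)>0 .
\]

\emph{Step 2: the two sides of the barrier.} On $\mathcal A$ we have $Q_0\ge\lambda(\Delta-m_0)^2\ge0.9\lambda\Delta^2$. For $H=(\delta_0+\delta_\Delta)/2\in\mathcal B$, we have $t_{H,1}(\xi)=\Delta y/(1+y)$ with $y=e^{\Delta\xi-\Delta^2/2}$. Hence
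\[
h(H)\le\Delta^2\,\E\sqrt y=\Delta^2e^{-\Delta^2/8}\le\lambda\Delta^2/4,\qquad Q_0(H)\le\lambda\Delta^2/2 .
\]
For $p=1$, we have $Q_1(\delta_0)=0$, while $Q_1\ge4\lambda m_0^2$ on $\mathcal B$. Finally, $Q_1-Q_0=\lambda(2\Delta m-\Delta^2)$ is larger on $\mathcal B$ than on $\mathcal A$ by at least $2\lambda\Delta m_0$.

Fix $\sbar$ so large that these strict inequalities persist for $R_p$. Put $\chi(p)=\min_{\mathcal B}R_p-\min_{\mathcal A}R_p$, a continuous function of $p$. Then there is $c_1>0$ such that
\begin{gather}
R_p(G)\ge R_p(\delta_0)+c_1\quad\text{whenever }m_0\le m(G)\le2m_0\text{ and }p\in[0,1],\label{eq:slab}\\
\chi(0)\le-c_1,\qquad\chi(1)\ge c_1,\qquad\chi(p')-\chi(p)\ge c_1(p'-p)\quad\text{for }p'\ge p.\label{eq:chi}
\end{gather}

\emph{Step 3: proof of (a).} Take $p=0$, so that all means are fixed. By Proposition~\ref{prop:noise}(ii), $\sup_G|\SURE(G)-R_0(G)|<c_1/2$ with probability tending to one. On this event, let $G$ minimize SURE over the compact set $\{m\le2m_0\}$. By~\eqref{eq:slab}, $m(G)<m_0$. So $G$ is a local minimizer over $\cP$ in the weak topology. Since $G\in\mathcal A$ and $\chi(0)\le-c_1$, its excess risk is at least $c_1$.

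\emph{Step 4: proof of (b).} By~\eqref{eq:chi}, $\chi$ has a zero $p_*\in(0,1)$. Let $p_\pm=p_*\pm s$ with $s=c_2/\sqrt n$. Under $p_+$, every $G\notin\mathcal A$ has excess risk at least $c_1s$, by~\eqref{eq:slab} and~\eqref{eq:chi}. Under $p_-$, every $G\in\mathcal A$ has excess risk at least $c_1s$. The Kullback--Leibler divergence between the two laws of the data is at most $n$ times that between the Bernoulli laws with parameters $p_\pm$, and so at most $Cc_2^2$. For small $c_2$, the total variation distance between them is at most $1/2$. Hence
\[
\PP_{p_+}(\hG\notin\mathcal A)+\PP_{p_-}(\hG\in\mathcal A)\ge1/2,
\]
and under one of the two models the expected excess risk is at least $c_1c_2/(4\sqrt n)$.\qed

\begin{thebibliography}{99}
\small

\bibitem[Agarwal et~al.(2021)]{agarwal}
A.~Agarwal, S.~M. Kakade, J.~D. Lee and G.~Mahajan. On the theory of policy gradient methods: optimality, approximation, and distribution shift. \emph{Journal of Machine Learning Research}, 22, 2021.

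\bibitem[Barbehenn and Zhao(2023)]{barbehenn}
A.~Barbehenn and S.~D. Zhao. A nonparametric regression alternative to empirical Bayes approaches to simultaneous estimation. Preprint, 2023.

\bibitem[Bardet et~al.(2018)]{bardet}
J.-B. Bardet, N.~Gozlan, F.~Malrieu and P.-A. Zitt. Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence. \emph{Bernoulli}, 24, 2018.

\bibitem[Barnhard(2026)]{barnhard}
H.~Barnhard. Assumption-lean shrinkage and model averaging for spatial parameters. arXiv:2606.12324, 2026.

\bibitem[Chen(2026)]{chen}
J.~Chen. Empirical Bayes when estimation precision predicts parameters. arXiv:2212.14444, 2026.

\bibitem[Chen and Wu(2026)]{chenwu}
J.~Chen and Y.~Wu. Sharp regret--Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070, 2026.

\bibitem[Fissler and Ziegel(2019)]{fissler}
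T.~Fissler and J.~F. Ziegel. Order-sensitivity and equivariance of scoring functions. \emph{Electronic Journal of Statistics}, 13, 2019.

\bibitem[Ghosh et~al.(2025)]{ghosh}
S.~Ghosh, N.~Ignatiadis, F.~Koehler and A.~Lee. Stein's unbiased risk estimate and Hyv\"arinen's score matching. arXiv:2502.20123, 2025; version of October 2026.

\bibitem[Hundrieser and Manole(2026)]{hundrieser}
S.~Hundrieser and T.~Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109, 2026.

\bibitem[Hyv\"arinen(2005)]{hyvarinen}
A.~Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{Journal of Machine Learning Research}, 6, 2005.

\bibitem[Janson(1997)]{janson}
S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Jiang and Zhang(2009)]{jiangzhang}
W.~Jiang and C.-H. Zhang. General maximum likelihood empirical Bayes estimation of normal means. \emph{Annals of Statistics}, 37, 2009.

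\bibitem[Lee et~al.(1998)]{lee}
W.~S. Lee, P.~L. Bartlett and R.~C. Williamson. The importance of convexity in learning with squared loss. \emph{IEEE Transactions on Information Theory}, 44, 1998.

\bibitem[Lindsay(1983)]{lindsay}
B.~G. Lindsay. The geometry of mixture likelihoods: a general theory. \emph{Annals of Statistics}, 11, 1983.

\bibitem[Mei et~al.(2018)]{mei}
S.~Mei, Y.~Bai and A.~Montanari. The landscape of empirical risk for nonconvex losses. \emph{Annals of Statistics}, 46, 2018.

\bibitem[Nau(1985)]{nau}
R.~F. Nau. Should scoring rules be ``effective''? \emph{Management Science}, 31, 1985.

\bibitem[Polyanskiy and Wu(2021)]{polyanskiywu}
Y.~Polyanskiy and Y.~Wu. Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943, 2021.

\bibitem[Shah et~al.(2023)]{shah}
K.~Shah, S.~Chen and A.~Klivans. Learning mixtures of Gaussians using the DDPM objective. \emph{Advances in Neural Information Processing Systems}, 2023.

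\bibitem[Soloff et~al.(2025)]{soloff}
J.~A. Soloff, A.~Guntuboyina and B.~Sen. Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. \emph{Journal of the Royal Statistical Society, Series B}, 87, 2025.

\bibitem[Stein(1981)]{stein}
C.~M. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics}, 9, 1981.

\bibitem[Tyurin(2026)]{tyurin}
A.~Tyurin. Global convergence of gradient descent for score matching in Gaussian mixtures via reverse Fisher divergence. arXiv:2606.19876, 2026.

\bibitem[Weinstein et~al.(2018)]{weinstein}
A.~Weinstein, Z.~Ma, L.~D. Brown and C.-H. Zhang. Group-linear empirical Bayes estimates for a heteroscedastic normal mean. \emph{Journal of the American Statistical Association}, 113, 2018.

\bibitem[Xie et~al.(2012)]{xie}
X.~Xie, S.~C. Kou and L.~D. Brown. SURE estimates for a heteroscedastic hierarchical model. \emph{Journal of the American Statistical Association}, 107, 2012.

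\bibitem[Zhang et~al.(2025)]{zhang}
Y.~Zhang, W.~Xu, M.~Zhou, M.~Fazel and S.~S. Du. Convergence dynamics of over-parameterized score matching for a single Gaussian. arXiv:2511.22069, 2025.

\bibitem[Zhao(2021)]{zhao}
S.~D. Zhao. Simultaneous estimation of normal means with side information. \emph{Statistica Sinica}, 31, 2021.

\end{thebibliography}

\end{document}
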